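# EXACT AND EFFICIENT RANK TESTS OF THE MULTIVARIATE EXTREME VALUE CONDITION

Claude

*Autonomous unpublished manuscript*

We observe $n$ i.i.d. vectors in $\mathbb R^d$ with unknown continuous marginals and test whether their tail has the dependence structure required by extreme value theory. From the extreme ranks we construct a randomized process that is conditionally Gaussian, with an observed covariance, in finite samples. This holds under every copula that is generalized Pareto beyond a threshold, outside an event whose probability has an explicit, exponentially small bound. The process also approximates, in a weighted norm, the difference between the empirical tail dependence function and its radial average. We obtain tests that are distribution-free in finite samples and attain the local asymptotic power envelope. The dimension and the spectral measure are arbitrary. We also characterize the extreme value condition by ranks. For $d=2$, it holds if and only if the rank of the concomitant of the sample maximum converges in distribution.

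## 1. Introduction.

### 1.1. *The model and the hypothesis.*

Let $X_1,\dots,X_n$ be i.i.d. vectors in $\mathbb R^d$, $d\ge2$, whose distribution function $F$ has continuous marginals $F_1,\dots,F_d$. Put $U_{ij}=1-F_j(X_{ij})$ and $\mathbb E=[0,\infty]^d\setminus\{(\infty,\dots,\infty)\}$. For $x\in[0,\infty)^d$, write
$$A_x=\{u\in\mathbb E:u_j\le x_j\text{ for some }j\},\qquad L_t(x)=t^{-1}P(U_1\in A_{tx}).$$
The extreme value condition on the dependence structure is that
$$l(x)=\lim_{t\downarrow0}L_t(x)\quad\text{exists for all }x.\tag{1.1}$$
Together with the univariate conditions, it is equivalent to $F$ lying in a max-domain of attraction [17]. We then have $l(x)=\Lambda(A_x)$ for a measure $\Lambda$ on $\mathbb E$ with $\Lambda(vA)=v\Lambda(A)$ and $\Lambda(u_j\le y)=y$. The set $\mathcal L$ of possible limits is compact under locally uniform convergence. Its elements are convex and homogeneous, with partial derivatives in $[0,1]$ wherever these exist.

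A change of $F$ arbitrarily far out in the tail can create or destroy (1.1), so a finite-sample statement has to refer to a threshold $\tau\in(0,1]$. What is used when extrapolating beyond that threshold is
$$L_\tau(vx)=vL_\tau(x),\qquad v\in[0,1],\ x\in[0,1]^d.\tag{1.2}$$
This says that $F$ has a generalized Pareto copula, and it implies (1.1) with $l=L_\tau$ on $[0,1]^d$. Our finite-sample result concerns (1.2). Our asymptotic results also cover (1.1) under the usual bias condition.

### 1.2. *Estimators and earlier tests.*

Let $R_{ij}$ be the rank of $X_{ij}$ within coordinate $j$, the largest value having rank 1. The *count function* of the sample and the standard estimator of $l$ are
$$Y(y)=\#\{i:R_{ij}\le y_j\text{ for some }j\},\qquad \hat l(x)=Y(kx)/k,$$
where $k\le n$ is a positive integer.

Einmahl, de Haan and Li [13] tested (1.1) for $d=2$ through a weighted distance between $\hat l$ and a homogeneous estimator. Their theory requires $\Lambda$ to have a continuous density, which must be estimated to obtain critical values. This excludes asymptotic independence and discrete spectral measures. Falk and Michel [16] considered testing for a generalized Pareto distribution. Aulbach and Falk [1] test along the diagonal in any dimension, and for unknown marginals they count exceedances in a vanishing fraction of the sample. Regular variation of the unstandardized data is tested in [15, 24], and asymptotically distribution-free tests of *parametric* tail copula models are given in [7]. Limit theory and bootstrap methods for $\hat l$ can be found in [4, 5, 6, 14].

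All these procedures are calibrated asymptotically. With known marginals one could instead permute radial parts against angular parts. With ranks this argument fails, and the effect of estimating the marginals is of first order.

### 1.3. *The test.*

Write $|x|=\max_j|x_j|$, fix $\beta\in(d,d+1)$, and let
$$\mathbb H=L^2([0,1]^d,|x|^{-\beta}dx),$$
with norm $\|\cdot\|$ and inner product $\langle\cdot,\cdot\rangle$. The function $|x|^{1/2}$ belongs to $\mathbb H$. Since $\|\varphi(v\,\cdot)\|^2\le v^{\beta-d}\|\varphi\|^2$ for $v\le 1$, the operator
$$D\varphi(x)=\varphi(x)-\int_0^1\varphi(vx)\,\frac{dv}v$$
is bounded on $\mathbb H$. Solving a linear differential equation along each ray shows that $DL_\tau=0$ is equivalent to (1.2). With
$$D_n=\sqrt k\,D\hat l,$$
the statistic $\|D_n\|^2$ is therefore of the Anderson–Darling type considered in [13]. Its null distribution depends on $l$, so we replace $D_n$ by a process $G_n$ built in three steps.

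*Step 1: blocks.* For an integer $B\ge2$, put
$$H_B=\sum_{b=1}^B\frac1b,\qquad w_b=(bH_B)^{-1/2},\qquad m_b=\lfloor nw_b^2\rfloor,\qquad r_b=kw_b^2 .$$
Note that $\sum_b w_b^2=1$. Split the sample into disjoint blocks of sizes $m_1,\dots,m_B$. Let $Y_c$ be the count function of block $c$, with ranks computed inside that block.

*Step 2: scores.* With independent standard normal $\zeta_1,\dots,\zeta_B$, define
$$S_{cb}(x)=r_b^{-1/2}Y_c(r_bx)+B^{-1}\zeta_c|x|,\qquad 1\le c\le b\le B.$$
The second term only breaks ties. Put $\bar S_b=b^{-1}\sum_{c\le b}S_{cb}$ and
$$\hat\Sigma=B^{-1}\sum_{c=1}^B(S_{cB}-\bar S_B)\otimes(S_{cB}-\bar S_B).$$

*Step 3: matching.* With further independent standard normal $\eta_{jbc}$, let
$$\xi_{jb}=B^{-1/2}\sum_{c=1}^B\eta_{jbc}(S_{cB}-\bar S_B),\qquad 1\le j\le b\le B.$$
Given the scores, these are i.i.d. $N(0,\hat\Sigma)$. Let $\sigma_b$ be the permutation of $\{1,\dots,b\}$ that minimizes $\sum_{c\le b}\|S_{cb}-\xi_{\sigma(c)b}\|^2$. Define
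$$G_n=\sum_{b=1}^Bw_b\,\xi_{\sigma_b(b)b},\qquad p_n=N(0,\hat\Sigma)\{\varphi:\|\varphi\|\ge\|G_n\|\}.$$

The omnibus test rejects when $p_n\le\alpha$. It requires $B$ linear assignment problems and the tail of a finite weighted sum of $\chi^2_1$ variables.

### 1.4. *Why the test works.*

Under (1.2), the law of the extreme ranks does not depend on the sample size, as long as these ranks belong to observations beyond the threshold. Blocks of different sizes are thus exchangeable when they are read to the same rank, and this gives exactness. The harmonic block sizes make the comparison of each block with the larger ones a Riemann sum for $D$. Since $D$ preserves the law of the limiting tail process, no information is lost in the limit.

Several ingredients have precedents. Sequential comparison within risk sets underlies partial likelihood [8]. Replacing ranks by matched normal variables is due to Bell and Doksum [2], and multivariate ranks based on optimal matching are studied in [10, 18]. The isometry behind $D$ is classical [3]. Its statistical role is familiar from hazard rates [12] and from Khmaladze's transformation [20], of which $G_n$ may be seen as a finite-sample version.

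### 1.5. *Outline.*

Section 2 states the results. Section 3 proves those on testing, and Section 4 proves the characterization of (1.1) by ranks.

## 2. Main results.

Our first theorem involves no limit and no regularity condition. Define
$$\delta=d\sum_{b=1}^BP\big(\mathrm{Bin}(m_b,\tau)<r_b\big).$$

**THEOREM 2.1.** *Assume (1.2). For all $n$, $k$ and $B$ there is a pair $(G^*,\Sigma^*)$, on an extension of the probability space, such that the law of $G^*$ given $\Sigma^*$ is $N(0,\Sigma^*)$ and*
$$P\big((G_n,\hat\Sigma)\ne(G^*,\Sigma^*)\big)\le\delta .$$
*Hence, if a rejection region for $G_n$ is chosen as a function of $\hat\Sigma$ and has $N(0,\hat\Sigma)$-measure $\alpha$, the rejection probability lies in $[\alpha-\delta,\alpha+\delta]$. In particular,*
$$\sup_{0<\alpha<1}|P(p_n\le\alpha)-\alpha|\le\delta .$$

The number $\delta$ does not depend on $F$, so it can be subtracted from the nominal level. For example, $\delta<10^{-5}$ when $d=2$, $k=500$, $B=5$ and $\tau=2k/n$. We use the word "exact" in this sense.

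For $l\in\mathcal L$, let $\Omega\subset(0,\infty)^d$ be the set of points where $l$ is differentiable. It is a cone of full Lebesgue measure. For $x\in\Omega$, define elements of $L^2(\Lambda)$ by
$$f_x(u)=I_{A_x}(u)-\sum_{j=1}^d\partial_jl(x)I_{\{u_j\le x_j\}},\qquad \psi_x=f_x-\int_0^1f_{vx}\frac{dv}v .$$
Let $Z$ be a measurable centered Gaussian process with covariance $\int f_xf_y\,d\Lambda$, and let $\Sigma_l$ be its covariance operator on $\mathbb H$. We write $\mathcal W$ for the quadratic Wasserstein distance on $\mathbb H$, and $\mathcal W(\Sigma,\Sigma')$ for the distance between $N(0,\Sigma)$ and $N(0,\Sigma')$.

In asymptotic statements, $k\to\infty$ and $k/n\to0$. Fix any $\rho>1$ and any sequence $\varepsilon_n\downarrow0$. Let $\mathcal F_n$ be the class of all $F$ such that, for some $l\in\mathcal L$,
$$\sqrt k\,|L_{k/n}(x)-l(x)|\le\varepsilon_n|x|^{1/2},\qquad x\in[0,\rho]^d.\tag{2.1}$$
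This class contains every $F$ that satisfies (1.2) with $\tau=\rho k/n$.

The bias condition of [13] is that $L_t-l=O(t^a)$ uniformly on $[0,1]^d$ and $k=o(n^{2a/(1+2a)})$. It implies (2.1) for a suitable $\varepsilon_n$, because $L_t(x)=|x|L_{t|x|}(x/|x|)$.

**THEOREM 2.2.** (a) *For every fixed $B\ge2$,*
$$\sup_{F\in\mathcal F_n}\ \sup_{0<\alpha<1}|P(p_n\le\alpha)-\alpha|\to0.$$

(b) *Let $B\to\infty$ sufficiently slowly, at a rate that does not depend on $F$. Then* (a) *remains true and, uniformly over all $F$ and $l$ satisfying (2.1),*
$$\|G_n-D_n\|+\mathcal W(\hat\Sigma,\Sigma_l)\xrightarrow{P}0 .$$
*Moreover, for $\tau=\rho k/n$ and large $n$, $\delta\le\exp(-k/\log^2k)$.*

Next we describe local alternatives. Fix $l\in\mathcal L$, and put $\mathbf 1=(1,\dots,1)$ and $\theta=l(\mathbf 1)$. The restriction $P_0$ of $\Lambda$ to $A_{\mathbf 1/\theta}$ is a probability measure. A *direction* is a function $h\in L^2(\Lambda)$ that vanishes outside some $A_x$. Under $P_{n,h}$, let $V_1,\dots,V_n$ be i.i.d. with law proportional to
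$$\Big(1+\frac{h(nu/k)}{2\sqrt k}\Big)^2P_0(du).$$
We observe $X_{ij}=-V_{ij}$ if $V_{ij}\le1/\theta$. Otherwise $X_{ij}$ is an independent draw from a fixed continuous law on $(-\infty,-1)$.

For $h=0$, (1.2) holds with $\tau=1/\theta$. In general, Lemma 3.5 shows that
$$\sqrt k\,DL_{k/n}\to\mu_h\ \text{ in }\mathbb H,\qquad\text{where }\mu_h(x)=\int h\psi_x\,d\Lambda .$$
The directions with $\mu_h=0$ are thus those in which the departure from homogeneity is $o(k^{-1/2})$. They form the local null hypothesis. Put
$$I(h)=\inf\{\|g\|_{L^2(\Lambda)}:\mu_g=\mu_h\}.$$

For a given shape of departure $\mu\in\mathbb H\setminus\{0\}$ and for $\lambda_n>0$, let $\hat a=(\hat\Sigma+\lambda_n)^{-1}\mu$. The *directional test* rejects when
$$\langle G_n,\hat a\rangle>z_\alpha\langle\hat\Sigma\hat a,\hat a\rangle^{1/2}.$$
Here $z_\alpha=\Phi^{-1}(1-\alpha)$, with $\Phi$ the standard normal distribution function. If $\langle\hat\Sigma\hat a,\hat a\rangle=0$, the omnibus test is used instead. Theorem 2.1 applies to the directional test.

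**THEOREM 2.3.** *Let $B$ be as in Theorem 2.2*(b)*. There is a sequence $\lambda_n\to0$ such that the following statements hold for every $l\in\mathcal L$ and every direction $h$.*

(a) *Let $\phi_n$ be any tests with $\limsup E_{n,g}\phi_n\le\alpha$ for all directions $g$ with $\mu_g=0$. Then*
$$\limsup E_{n,h}\phi_n\le\Phi(I(h)-z_\alpha).$$

(b) *If $\mu_h$ is a positive multiple of $\mu$, the directional test satisfies the level condition in* (a)*, and its power under $P_{n,h}$ tends to $\Phi(I(h)-z_\alpha)$.*

(c) *Suppose $\Sigma_l\ne0$, and let $q_\alpha$ be the $(1-\alpha)$-quantile of $\|Z\|$. With $P_{n,h}$-probability tending to one, the omnibus test agrees with the oracle test that rejects when $\|D_n\|>q_\alpha$. Its power tends to $P(\|Z+\mu_h\|>q_\alpha)$.*

To guarantee power against distant alternatives, one can add a second rejection rule. Put
$$\Delta(\varphi)=\sup\{|\varphi(vx)-v\varphi(x)|:v\in[0,1],\,x\in[0,1]^d\},\qquad e_k=k^{-1/2}\log k,$$
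and reject also when $\Delta(\hat l)>e_k$. By the next result, this costs less than any power of $1/k$ in size.

**THEOREM 2.4.** *There are $c,k_0>0$, depending only on $d$, such that for all $F$ and $k_0\le k\le n$,*
$$P(\Delta(\hat l)>e_k)\ \begin{cases}\le e^{-c\log^2k},&\text{if }\Delta(L_{k/n})\le e_k/2,\\ \ge1-e^{-c\log^2k},&\text{if }\Delta(L_{k/n})\ge2e_k.\end{cases}$$
*If $k=\lfloor n^\gamma\rfloor$ with $0<\gamma<1$, then $\limsup_nP(\Delta(\hat l)>e_k)=1$ for every $F$ that violates (1.1).*

Finally, the stability of extreme ranks on which the test rests is equivalent to the extreme value condition, and a few rank statistics suffice to express it. For $q<d$, consider the observation whose $q$th coordinate is largest. For nonempty $J\subset\{q+1,\dots,d\}$, let $N_n(q,J)$ be the number of observations that exceed it in at least one coordinate belonging to $J$.

**THEOREM 2.5.** *Condition (1.1) holds if and only if, for each $q<d$, the vector $(N_n(q,J))_J$ converges in distribution, with coordinates in the compact space $\{0,1,\dots,\infty\}$.*

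*In particular, for $d=2$, (1.1) holds if and only if the rank in the second coordinate of the observation with the largest first coordinate converges in distribution in $\{1,2,\dots,\infty\}$.*

**REMARK 2.1.** No density of $\Lambda$ and no smoothness of $l$ are assumed anywhere. The tests $\phi_n$ in Theorem 2.3(a) need not be rank tests and may depend on $l$ and $h$. The directional test depends only on $\mu$. Since $\rho>1$ is arbitrary, exactness requires the model only on an arbitrarily small enlargement of the tail region used by $\hat l$.

**REMARK 2.2.** The tests are randomized, although Theorem 2.2(b) shows that the effect of the randomization on $G_n$ vanishes. Our bound on the mean squared approximation error decreases no faster than $1/\log B$. We make no claim about the best choice of $B$, or about power at moderate sample sizes.

**REMARK 2.3.** Ranks of concomitants were studied in [9], and related limits under tail assumptions appear in [11, 21]. The new part of Theorem 2.5 is the converse, which has no side condition. Its proof uses a differential equation of the kind that recovers a permuton from its insertion measures [19, Section 5].

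## 3. Proofs.

We need five lemmas. The letter $C$ denotes constants that do not depend on $n$ or $x$. In Lemma 3.4 they depend only on $d$ and $\beta$.

A Poisson process on $\mathbb E$ with intensity $\Lambda$ has, almost surely, infinitely many distinct finite values in each coordinate. Ranking these from the smallest upward defines its count function $Y^\Lambda$.

**LEMMA 3.1.** *Assume (1.2), and let $Y$ be the count function of a sample of size $m$. For each $r>0$ there is a coupling under which $Y=Y^\Lambda$ on $[0,r]^d$, outside an event of probability at most $dP(\mathrm{Bin}(m,\tau)<r)$.*

**PROOF.** By homogeneity, the points of the Poisson process can be written as $\Gamma_i\Theta_i/\theta$, $i\ge1$. Here the $\Gamma_i$ are the arrival times of a unit rate Poisson process, and the $\Theta_i$ are i.i.d., independent of the arrival times, with $\min_j\Theta_{ij}=1$.

Divide all points by $\Gamma_{m+1}$. This changes no rank. The first $m$ points, in random order, become an i.i.d. sample $V_1,\dots,V_m$ from $P_0$. All coordinates of the other points are at least $1/\theta$.

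We have $\tau\theta=P(U_1\in A_{\tau\mathbf 1})\le1$. Hence
$$P(V_1\in A_x)=l(x)=P(U_1\in A_x),\qquad x\in[0,\tau]^d.$$
It follows that $U_1$ and $V_1$ have the same law once coordinates exceeding $\tau$ are replaced by $\infty$. Couple the two samples so that these censored vectors coincide.

If every coordinate has at least $r$ values in $[0,\tau]$, the censored vectors determine both count functions on $[0,r]^d$. For each coordinate, the number of such values is $\mathrm{Bin}(m,\tau)$. □

**LEMMA 3.2.** *Let $O_1,\dots,O_B$ be independent of the $\zeta_c$ and $\eta_{jbc}$, and let $s_1,\dots,s_B$ be measurable maps into $\mathbb H$. Construct $\hat\Sigma$ and $G$ as in Section 1.3 from the scores*
$$S_{cb}=s_b(O_c)+B^{-1}\zeta_c|\cdot|.$$

(a) *Almost surely, $\hat\Sigma\neq0$ and all the $\sigma_b$ are unique.*

(b) *If the $O_c$ are i.i.d., then the law of $G$ given $\hat\Sigma$ is $N(0,\hat\Sigma)$.*

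(c) *If, in addition, the scores are square integrable, then with $M_b=b^{-1}\sum_{c\le b}\|S_{cb}-\xi_{\sigma_b(c)b}\|^2$,*
$$E\Big\|G-\sum_bw_b(S_{bb}-\bar S_b)\Big\|^2\le2\sum_bw_b^2\Big(EM_b+\frac{E\operatorname{tr}\hat\Sigma}b\Big).$$

**PROOF.** (a) Take distinct $c,c'\le b$ and put $\varphi=S_{cb}-S_{c'b}$. Given the $O$'s, $\langle\varphi,S_{cB}-S_{c'B}\rangle$ is a polynomial of exact degree two in $\zeta_c-\zeta_{c'}$. It is therefore nonzero almost surely, and so $\langle\hat\Sigma\varphi,\varphi\rangle>0$.

The costs of two distinct permutations $\sigma,\sigma'$ differ by
$$2\sum_j\langle\xi_{jb},S_{\sigma^{-1}(j)b}-S_{\sigma'^{-1}(j)b}\rangle .$$
Given the scores, this is normal with positive variance. Hence there are no ties.

(b) Put $O_c^*=(O_c,\zeta_c)$. Let $\mathcal A$ be generated by the unordered set $\{O_1^*,\dots,O_B^*\}$ and all the $\xi_{jb}$. The conditional law of the $\xi_{jb}$ depends on the $O_c^*$ only through the symmetric function $\hat\Sigma$. Thus, given $\mathcal A$, all $B!$ orderings of the set are equally likely.

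Let $\mathcal A_b$ be generated by $\mathcal A$ and the $O_c^*$ with $c>b$. Given $\mathcal A_b$, the set $\{O_1^*,\dots,O_b^*\}$ is known, and so is its optimal matching with $\xi_{1b},\dots,\xi_{bb}$. The element $O_b^*$ is uniform on this set. Therefore $\sigma_b(b)$ is uniform on $\{1,\dots,b\}$ given $\mathcal A_b$. It is also $\mathcal A_{b-1}$-measurable.

It follows that the vector $(\sigma_b(b))_{b\le B}$ is independent of $\mathcal A$. Given $\hat\Sigma$, the $\xi_{\sigma_b(b)b}$ are thus i.i.d. $N(0,\hat\Sigma)$. Now use $\sum_bw_b^2=1$.

(c) Put $\chi_b=(\xi_{\sigma_b(b)b}-S_{bb})-(\bar\xi_b-\bar S_b)$, where $\bar\xi_b=b^{-1}\sum_j\xi_{jb}$. By the argument for (b), $\chi_b$ is $\mathcal A_{b-1}$-measurable and
$$E(\chi_b\mid\mathcal A_b)=0,\qquad E(\|\chi_b\|^2\mid\mathcal A_b)\le M_b.$$
So the $\chi_b$ are orthogonal. The difference to be bounded equals $\sum_bw_b\chi_b+\sum_bw_b\bar\xi_b$. Given $\hat\Sigma$, the $\bar\xi_b$ are independent with laws $N(0,\hat\Sigma/b)$, and the inequality follows. □

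**PROOF OF THEOREM 2.1.** Apply Lemma 3.1 independently to each block $c$, with $r=r_c$. This gives i.i.d. copies $O_1,\dots,O_B$ of $Y^\Lambda$ such that, with probability at least $1-\delta$, $Y_c=O_c$ on $[0,r_c]^d$ for all $c$. The scores use only these restrictions, because $r_b\le r_c$ for $b\ge c$.

Now apply Lemma 3.2 with $s_b(O)=r_b^{-1/2}O(r_b\,\cdot)$. The last assertion holds because the norm of a nonzero centered Gaussian vector has a continuous distribution. □

We turn to the asymptotic results. Since $\nabla l(vx)=\nabla l(x)$, we have for $x,y\in\Omega$ and $v,v'>0$
$$EZ(vx)Z(vy)=vEZ(x)Z(y),\quad EZ(x)^2\le C|x|,\quad E(Z(vx)-Z(v'x))^2\le C|x||v-v'|.\tag{3.1}$$

We use two standard facts.

1. Suppose $l_n\to l$ in $\mathcal L$ and $x_n\to x\in\Omega$. Then all subgradients of $l_n$ at $x_n$ converge to $\nabla l(x)$ [22, Theorem 24.5].
2. Random elements of a separable Hilbert space converge in distribution if their inner products with the vectors of a dense subspace do, and their expected squared norms converge to that of the limit. Indeed, the tails of their expansions in an orthonormal basis are then uniformly small.

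Write
$$\nu(f)=k^{-1/2}\sum_{i=1}^n\big(f(nU_i/k)-Ef(nU_i/k)\big),$$
and let $\nu_c(f)$ be the same expression with the sum restricted to block $c$.

**LEMMA 3.3.** *Fix $B$. Let $F^{(n)}$ and $l_n$ satisfy (2.1), with $l_n\to l$. Then*
$$E\|\sqrt k(\hat l-l_n)-\nu(f_\cdot)\|^2\to0.\tag{3.2}$$
*Moreover, with independent copies $Z_1,\dots,Z_B$ of $Z$, jointly in $\mathbb H$ for $c\le b\le B$,*
$$r_b^{-1/2}Y_c(r_b\,\cdot)-r_b^{1/2}l_n\xrightarrow{d}\sqrt{b/c}\;Z_c\Big(\frac cb\,\cdot\Big),\qquad \sqrt k(\hat l-l_n)\xrightarrow{d}\sum_cw_cZ_c .$$

**PROOF.** The linearization follows familiar lines; compare [6, 14]. Consider either the whole sample, with $(m,r)=(n,k)$, or block $c$, with $(m,r)=(m_c,r_b)$. Let $Y$ be its count function. Then $t_n:=rn/(mk)$ tends to $v=1$ or to $v=c/b$, respectively.

Let $N(y)$ count the points $nU_i/k$ of this sample in $A_y$, and let $N_j(y_j)$ count those whose $j$th coordinate is at most $y_j$. By (2.1), for $y\in[0,\rho]^d$,
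$$EN(y)=\frac r{t_n}l_n(y)+O(\varepsilon_n\sqrt{k|y|}),\qquad EN_j(y_j)=\frac r{t_n}y_j .$$

For $x\in[0,1]^d$, put $y=t_nx$. Let $\hat y_j$ be the $\lfloor rx_j\rfloor$th smallest $j$th coordinate, or $0$ if $rx_j<1$. Then $Y(rx)=N(\hat y)$ and $N_j(\hat y_j)=\lfloor rx_j\rfloor$. Changing one coordinate at a time gives
$$|Y(rx)-rl_n(x)|\le|N(y)-EN(y)|+\sum_j|N_j(y_j)-rx_j|+d\min(1,r|x|)+C\varepsilon_n\sqrt{k|x|}.$$
The counts are binomial. Hence the left-hand side has second moment at most $Ck|x|$ and fourth moment at most $Ck^2$.

Now fix $x\in\Omega$. We have $\hat y-y=O_P(k^{-1/2})$. For each $K$,
$$\sup_{|z-y|\le K/\sqrt k}|(N-EN)(z)-(N-EN)(y)|=o_P(\sqrt k).$$
To see this, take a grid of mesh $\epsilon/\sqrt k$. It has a bounded number of points, and at each of them the increment has variance $O(\sqrt k)$. Between grid points, use that $N$ is monotone and that $EN$ is Lipschitz with constant $dk$. Then let $\epsilon\downarrow0$.

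The same statement holds for $N_j$. Consequently,
$$\frac r{t_n}(\hat y_j-y_j)=-(N_j-EN_j)(y_j)+o_P(\sqrt k),$$
$$Y(rx)-rl_n(x)=(N-EN)(y)+\frac r{t_n}\big(l_n(\hat y)-l_n(y)\big)+o_P(\sqrt k).$$
By the first fact above,
$$l_n(\hat y)-l_n(y)=\nabla l(x)\cdot(\hat y-y)+o_P(k^{-1/2}).$$
Replacing $y$ by $vx$ in the centered counts causes an error of variance $o(k)$.

So $k^{-1/2}(Y(rx)-rl_n(x))$ differs by $o_P(1)$ from $\nu(f_x)$ or $\nu_c(f_{vx})$, respectively. These linear terms obey the corresponding moment bounds. The fourth moment bound then gives convergence in mean square at $x$, and the second moment bound allows dominated convergence in $x$. This proves (3.2) and its analogue for the blocks.

It remains to treat the linear terms. Their covariance functions converge to those of the stated limits and are bounded by $C\sqrt{|x||y|}$. Hence their expected squared norms converge. Their inner products with bounded functions vanishing near the origin are sums of independent terms of size $O(k^{-1/2})$, so Lindeberg's theorem applies. The second fact gives joint convergence. Finally, $\nu-\sum_c\nu_c$ involves at most $B$ observations and is negligible. □

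The next lemma is the reason for the harmonic block sizes.

**LEMMA 3.4.** (a) *$DZ$ has the same law as $Z$, and $l\mapsto\Sigma_l$ is continuous for $\mathcal W$.*

(b) *Construct $G$ and $\hat\Sigma$ from the scores*
$$S_{cb}(x)=\sqrt{b/c}\,Z_c(cx/b)+B^{-1}\zeta_c|x|.$$
*Then the law of $G$ given $\hat\Sigma$ is $N(0,\hat\Sigma)$ and, as $B\to\infty$,*
$$\sup_{l\in\mathcal L}E\Big[\Big\|G-\sum_cw_cDZ_c\Big\|^2+\mathcal W^2(\hat\Sigma,\Sigma_l)\Big]\to0 .$$

**PROOF.** (a) The function $R(v,v')=EZ(vx)Z(v'y)$ is homogeneous of degree one. Splitting the unit square along its diagonal gives
$$\int_0^1\!\!\int_0^1\frac{R(v,v')}{vv'}\,dv\,dv'=\int_0^1\frac{R(1,v)+R(v,1)}v\,dv .$$
Hence $E\,DZ(x)DZ(y)=R(1,1)$.

If $l_n\to l$, then $\nabla l_n\to\nabla l$ almost everywhere. The covariance and variance functions converge almost everywhere and are dominated by (3.1). This gives weak convergence together with convergence of second moments, which is convergence in $\mathcal W$.

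(b) By (3.1), the processes $O_c=c^{-1/2}Z_c(c\,\cdot)$ are i.i.d. Lemma 3.2 therefore applies with $s_b(O)=\sqrt b\,O(\cdot/b)$ and gives the conditional law.

*The matching costs.* Let $\omega_b(l)$ be the root mean square $\mathcal W$-distance between $N(0,\Sigma_l)$ and the empirical measure of $b$ independent draws from it. For each $l$, $\omega_b(l)\to0$. Also,
$$|\omega_b(l)-\omega_b(l')|\le2\mathcal W(\Sigma_l,\Sigma_{l'}).$$
By (a) and the compactness of $\mathcal L$, the sequence $\omega_b:=\sup_l\omega_b(l)$ is bounded and tends to zero. The empirical measure of $S_{1b},\dots,S_{bb}$ is within $\omega_b+C/B$ of $N(0,\Sigma_l)$ in root mean square.

Replacing any coupling of two laws by the centered Gaussian pair with the same covariance does not increase its quadratic cost. Applied to the empirical measure for $b=B$, this gives
$$(E\mathcal W^2(\hat\Sigma,\Sigma_l))^{1/2}\le\omega_B+C/B .$$
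The $\xi_{jb}$ can thus be coupled with an i.i.d. sample from $N(0,\Sigma_l)$ at this root mean square cost. Since $M_b^{1/2}$ is the $\mathcal W$-distance between the empirical measures of the $S_{cb}$ and of the $\xi_{jb}$, the triangle inequality yields
$$(EM_b)^{1/2}\le2\omega_b+\omega_B+C/B .$$
We also have $E\operatorname{tr}\hat\Sigma\le C$. The weights $w_b^2$ sum to one and are at most $1/H_B$. So the bound in Lemma 3.2(c) tends to zero, uniformly in $l$.

*The Riemann sum.* It remains to compare $\sum_bw_b(S_{bb}-\bar S_b)$ with $\sum_cw_cDZ_c$. The variables $\zeta_b-b^{-1}\sum_{c\le b}\zeta_c$ are uncorrelated, so the tie-breaking terms contribute at most $C/B$ in root mean square. Because $w_b\sqrt{b/c}=w_c$, the other terms add up to
$$\sum_{c=1}^Bw_c\Big(Z_c(x)-\sum_{b=c}^B\frac{Z_c(cx/b)}b\Big).$$
On the other hand,
$$DZ_c(x)=Z_c(x)-\int_c^\infty\frac{Z_c(cx/u)}u\,du .$$
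By (3.1), for $b\le u\le b+1$,
$$\Big[E\Big(\frac{Z_c(cx/u)}u-\frac{Z_c(cx/b)}b\Big)^2\Big]^{1/2}\le\frac{C\sqrt{c|x|}}{b^2}.$$
The integral over $u>B+1$ has root mean square at most $C\sqrt{c|x|/B}$. Thus the sum over $b$ and the integral differ by at most $C|x|(1/c+c/B)$ in mean square. Since the $Z_c$ are independent and centered, the total mean squared error in $\mathbb H$ is at most
$$C\sum_{c=1}^B\frac1{cH_B}\Big(\frac1c+\frac cB\Big)\le\frac C{H_B}.\qquad\square$$

**PROOF OF THEOREM 2.2.** Fix $B$, and take any $F^{(n)}$ and $l_n$ satisfying (2.1). By compactness, it suffices to consider subsequences along which $l_n\to l$.

Subtracting $r_b^{1/2}l_n$ from all the $S_{cb}$ changes neither $\hat\Sigma$ nor the matchings. Also, $Dl_n=0$. By Lemma 3.2(a), the quantities $G_n$, $\hat\Sigma$ and $p_n$ are functions of the centered scores and the $\eta_{jbc}$ that are almost surely continuous at the limit in Lemma 3.3. Jointly with $D_n$, they therefore converge in distribution to the corresponding quantities of Lemma 3.4(b), the limit of $D_n$ being $\sum_cw_cDZ_c$. The limiting $p$-value is uniform, and (a) follows.

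Let $\epsilon(n,B)$ be the supremum, over all $F$ and $l$ satisfying (2.1), of
$$E\min\{1,\|G_n-D_n\|+\mathcal W(\hat\Sigma,\Sigma_l)\}+\sup_\alpha|P(p_n\le\alpha)-\alpha|.$$
The same argument and Lemma 3.4 show that $\epsilon(B):=\limsup_n\epsilon(n,B)$ tends to zero as $B\to\infty$. Choose increasing $n_B$ such that $\epsilon(n,B)\le\epsilon(B)+1/B$ for $n\ge n_B$. Any $B=B(n)\to\infty$ with $n_B\le n$ and $B\le\log k$ then gives the convergence statements in (b).

For $\tau=\rho k/n$ we have $m_b\tau\ge\rho r_b-1$. Chernoff's inequality gives, for some $c_\rho>0$ and large $n$,
$$\delta\le dB\exp\{-c_\rho k/(BH_B)\}\le\exp(-k/\log^2k).\qquad\square$$

In the local models we compute $\nu$ from the $V_i$ and center it under $P_{n,0}$. Under $P_{n,0}$, $U_{ij}=V_{ij}$ whenever either is at most $1/\theta$. So for large $n$ this does not change $\nu(f_x)$, $x\in[0,1]^d$. We also have $E_{n,0}\nu(f)^2\le\int f^2d\Lambda$.

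**LEMMA 3.5.** *For every direction $h$, under $P_{n,0}$,*
$$\log\frac{dP_{n,h}}{dP_{n,0}}=\nu(h)-\frac12\int h^2d\Lambda+o_P(1).$$
*For finitely many directions, the $\nu(h)$ are jointly asymptotically normal, with covariances $\int hg\,d\Lambda$. Under $P_{n,h}$, $\sqrt k\,DL_{k/n}\to\mu_h$ in $\mathbb H$.*

**PROOF.** For large $n$, the normalizing constant of the law of $V_1$ is
$$1+n^{-1}\Big(\sqrt k\int h\,d\Lambda+\frac14\int h^2d\Lambda\Big)=1+o(k^{-1/2}).$$
With $h_i=h(nV_i/k)$, square integrability gives $k^{-1}\sum_ih_i^2\to\int h^2d\Lambda$ in probability and $\max_i|h_i|=o_P(\sqrt k)$. A Taylor expansion of the logarithm and Lindeberg's theorem prove the first two assertions.

Let $\Lambda_n$ be $n/k$ times the law of $nV_1/k$ under $P_{n,h}$. On $A_{2\cdot\mathbf 1}$ it has $\Lambda$-density $(1+g_n/(2\sqrt k))^2$, where $g_n\to h$ in $L^2$. Uniformly over Borel subsets $A$ of this set,
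$$\sqrt k(\Lambda_n-\Lambda)(A)\to\int_Ah\,d\Lambda,\qquad|\Lambda_n(A)^{1/2}-\Lambda(A)^{1/2}|\le Ck^{-1/2}.\tag{3.3}$$

Now $L_{k/n}(x)=\Lambda_n(A_y)$, where $y$ solves $\Lambda_n(u_j\le y_j)=x_j$ for all $j$. The first part of (3.3) gives
$$\sqrt k(y_j-x_j)\to-\int_{\{u_j\le x_j\}}h\,d\Lambda.$$
Hence $\sqrt k(L_{k/n}(x)-l(x))\to\int hf_x\,d\Lambda$ for $x\in\Omega\cap[0,1]^d$.

The second part of (3.3) gives $|L_{k/n}(x)-l(x)|\le C(\sqrt{|x|/k}+1/k)$. This difference is also at most $d|x|$, and so it is at most $C\sqrt{|x|/k}$. The convergence therefore holds in $\mathbb H$, and we apply $D$. □

**PROOF OF THEOREM 2.3.** Define the bounded operator $T:\mathbb H\to L^2(\Lambda)$ by
$$Ta=\int_{[0,1]^d}a(x)\psi_x\,|x|^{-\beta}dx .$$
Then $T^*h=\mu_h$, and $T^*T=\Sigma_l$ by Lemma 3.4(a). Let $Q$ be the orthogonal projection onto the closure of the range of $T$. Then $I(h)=\|Qh\|_{L^2(\Lambda)}$, and $Qh$ vanishes outside $A_{\mathbf 1}$.

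(a) The direction $g=h-Qh$ has $\mu_g=0$. By Lemma 3.5 and Le Cam's third lemma [23, Chapter 6], the log likelihood ratio of $P_{n,h}$ to $P_{n,g}$ is asymptotically $N(-I(h)^2/2,I(h)^2)$ under $P_{n,g}$. The Neyman–Pearson lemma gives the bound.

(b) In (3.2), the functions $f_x$ may be formed from $l_n$ instead of $l$, because
$$\int|\nabla l_n-\nabla l|^2|x|^{1-\beta}dx\to0.$$
By compactness and Theorem 2.2(b), it follows that
$$\|G_n-\nu(\psi_\cdot)\|+\|\hat\Sigma-\Sigma_l\|_{\rm op}\to0\tag{3.4}$$
in $P_{n,0}$-probability, uniformly in $l$. Here we used
$$\|\Sigma-\Sigma'\|_{\rm op}\le\mathcal W(\Sigma,\Sigma')\big(\sqrt{\operatorname{tr}\Sigma}+\sqrt{\operatorname{tr}\Sigma'}\big).$$
Choose $\lambda_n\to0$, independently of $l$, so slowly that the left-hand side of (3.4) is $o_P(\lambda_n^2)$.

The test is unchanged when $\mu$ is multiplied by a positive number, so assume $\mu=T^*h$. Put $a_n=(\Sigma_l+\lambda_n)^{-1}\mu$. Both $a_n$ and $\hat a$ have norm at most $\|\mu\|/\lambda_n$. The resolvent identity gives
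$$\|\hat a-a_n\|\le\lambda_n^{-2}\|\hat\Sigma-\Sigma_l\|_{\rm op}\|\mu\|=o_P(1).$$
By the spectral theorem,
$$Ta_n=TT^*(TT^*+\lambda_n)^{-1}h\to Qh\ne0 .$$
Since $\|G_n\|=O_P(1)$, we obtain under $P_{n,0}$
$$\langle G_n,\hat a\rangle=\nu(Ta_n)+o_P(1)=\nu(Qh)+o_P(1),$$
$$\langle\hat\Sigma\hat a,\hat a\rangle=\|T\hat a\|^2_{L^2(\Lambda)}+o_P(1)=I(h)^2+o_P(1).$$
By Le Cam's third lemma, the standardized statistic is asymptotically normal under any $P_{n,g}$, with variance one and mean $I(h)^{-1}\int g\,Qh\,d\Lambda$. This mean is $0$ if $\mu_g=0$, and it is $I(h)$ if $g=h$.

(c) Under $P_{n,0}$, Theorem 2.2(b) shows that $\|G_n\|-\|D_n\|\to0$ and that the critical value of the omnibus test tends to $q_\alpha$, both in probability. The law of $\|Z\|$ is continuous, so the two tests agree with probability tending to one. Contiguity transfers this to $P_{n,h}$. By (3.2) and Le Cam's third lemma, $D_n\xrightarrow{d}Z+\mu_h$ under $P_{n,h}$. □

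**PROOF OF THEOREM 2.4.** Use the counts $N$ and $N_j$ from the proof of Lemma 3.3 for the whole sample. At the points $x\in\{0,1/k,\dots,1\}^d$ we have, for every $F$,
$$k|\hat l(x)-L_{k/n}(x)|\le|N(x)-EN(x)|+\sum_j|N_j(x_j)-kx_j| .$$
Rounding $x$ down to this grid leaves $\hat l$ unchanged and changes $L_{k/n}$ by at most $d/k$. Bernstein's inequality and a union bound give, for large $k$,
$$P\Big(\sup_{[0,1]^d}|\hat l-L_{k/n}|>e_k/4\Big)\le e^{-c\log^2k}.$$
Outside this event, $|\Delta(\hat l)-\Delta(L_{k/n})|\le e_k/2$. This proves the two bounds.

For $1/2\le v\le1$, the identity $L_{vt}(x)=L_t(vx)/v$ gives
$$\sup_{[0,1]^d}|L_{vt}-L_t|\le2\Delta(L_t),\qquad\Delta(L_{vt})\le2\Delta(L_t).$$
Suppose that $\Delta(L_t)\le(\log t)^{-2}$ for all small $t$. Summing the first inequality over dyadic values of $t$ shows that $L_t$ converges on $[0,1]^d$, and then everywhere by scaling.

So if (1.1) fails, there are arbitrarily small $t$ with $\Delta(L_t)>(\log t)^{-2}$. For each such $t$, choose $n$ with $t\le k/n\le2t$. By the second inequality, $\Delta(L_{k/n})\ge\frac12(\log t)^{-2}$, which eventually exceeds $2e_k$. □

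## 4. Recovering the extreme value condition from ranks.

**PROOF OF THEOREM 2.5.** Suppose first that (1.1) holds. The point process of the $nU_i$ then converges to the Poisson process with intensity $\Lambda$ [17, Chapter 6]. The limit has no ties among finite coordinates, so for every integer $r$ the count function on $[0,r]^d$ converges in distribution. This function determines the rank vectors with ranks above $r$ censored, and hence all the $\min(N_n(q,J),r)$. The direct part follows.

For the converse, now let $\Lambda_n=nP(nU_1\in\cdot)$. These measures are vaguely relatively compact on $\mathbb E$. Every limit point $\Lambda$ satisfies $\Lambda(u_j\le y)=y$, but it is not yet known to be homogeneous. It suffices to show that the limit point is unique. Then $L_{1/n}$ converges, and (1.1) follows from the identity $L_t(x)=L_{1/n}(ntx)/(nt)$ and the Lipschitz property of $L_{1/n}$.

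*Step 1: a Laplace transform.* Fix $q$ and $J$, and take $s_j>0$, $j\in J$, with $\sum_js_j<1$. Let $i^*$ index the observation with the largest $q$th coordinate, and put
$$\Pi_n=\prod_{i\ne i^*}\Big(1-\sum_{j\in J}s_jI_{\{U_{ij}<U_{i^*j}\}}\Big).$$
By inclusion–exclusion, $\Pi_n$ is a fixed function of the $N_n(q,J')$, $J'\subset J$. Moreover,
$$0\le\Pi_n\le(1-\min_js_j)^{N_n(q,J)}.$$
The hypothesis therefore implies that $E\Pi_n$ converges, say to $g(s)$.

For finite $z$ and $y$, put
$$a_j(z,y)=\Lambda(u_q>z,\ u_j\le y),$$
and define $a_{nj}$ in the same way from $\Lambda_n$. Conditioning on the maximal observation gives, for any sample size $m$,
$$E\Pi_m=\frac mn\int\Big(1-\frac1n\Big[u_q+\sum_{j\in J}s_ja_{nj}(u_q,u_j)\Big]\Big)^{m-1}\Lambda_n(du).$$

Take $m=\lfloor tn\rfloor$ with $t>0$, and let $n\to\infty$ along a subsequence on which $\Lambda_n\to\Lambda$. The Lipschitz functions $a_{nj}$ converge to $a_j$ locally uniformly. Since $a_{nj}(z,y)\ge(y-z)_+$ on $[0,n]^2$, the integrand is at most $\exp(-c\max_{j\in J\cup\{q\}}u_j)$ for some $c>0$. Together with $\Lambda_n(u_q\le z)\le z$, this allows us to pass to the limit:
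$$\frac{g(s)}t=\int_{\{u_j<\infty,\ j\in J\cup\{q\}\}}\exp\Big(-tu_q-\sum_{j\in J}ts_j\,a_j(u_q,u_j)\Big)\Lambda(du).\tag{4.1}$$

Let $\kappa_{q,J}$ be the image of $\Lambda$, restricted to the domain of integration, under the map
$$u\mapsto\big(u_q,(a_j(u_q,u_j))_{j\in J}\big).$$
The points $(t,ts)$ fill an open set. So (4.1) determines the Laplace transform of $\kappa_{q,J}$, and this measure is the same for all limit points.

*Step 2: pairs.* Let $J=\{j\}$ and $a=a_j$. On $\{u_q<\infty\}$, disintegrate the $(u_q,u_j)$-marginal of $\Lambda$ as $dz\,\pi_z(dy)$. Then $\kappa_{q,J}=dz\,K_z$, where $K_z$ is the image under $a(z,\cdot)$ of $\pi_z$ restricted to $[0,\infty)$.

Fix $y$. The Lipschitz function $a(\cdot,y)$ satisfies $a(0,y)=y$, and $-\partial_za(z,y)=\pi_z[0,y]$ almost everywhere. Since $a(z,\cdot)$ is nondecreasing,
$$K_z\big[0,a(z,y)\big)\le-\partial_za(z,y)\le K_z\big[0,a(z,y)\big]\quad\text{for almost all }z .$$

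Let $\tilde a$ come from another limit point. By Step 1 it satisfies the same inequalities with the same $K_z$. At almost every $z$ where $a>\tilde a$,
$$-\partial_za\ge K_z[0,a)\ge K_z[0,\tilde a]\ge-\partial_z\tilde a .$$
By symmetry, $(a-\tilde a)^2$ is nonincreasing in $z$. It vanishes at $z=0$, so $a=\tilde a$.

Thus every pair of coordinates satisfies (1.1), with limit $z+a_j(z,y)$. This completes the proof for $d=2$.

*Step 3: general dimension.* By Step 2, each $a_j$ is homogeneous, convex and the same for all limit points. Hence there is $\lambda_j\in[0,1]$ such that, for $z>0$, the function $a_j(z,\cdot)$ vanishes on $[0,\lambda_jz]$ and is strictly increasing on $[\lambda_jz,\infty)$.

The set $\{u_q<\infty,\ u_j<\lambda_ju_q\}$ is covered by the $\Lambda$-null sets $\{u_q>z,\ u_j\le\lambda_jz\}$ with $z$ rational. So, $\Lambda$-almost everywhere on the domain in (4.1), $u_j$ is a function of $(u_q,a_j(u_q,u_j))$, and this function does not depend on the limit point.

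It follows that $\kappa_{q,J}$ determines $\Lambda(u_j\le x_j\text{ for all }j\in J\cup\{q\})$. Every set of at least two coordinates has the form $J\cup\{q\}$. Inclusion–exclusion now determines $\Lambda(A_x)$ for all $x$, and the limit point is unique. □
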